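\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\tl}{\mathrm{tail}}
\newcommand{\hd}{\mathrm{head}}

\title{Breaking the VLB Barrier with a de Bruijn Schedule:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valiant load balancing (VLB) makes routing oblivious at the price of doubling
the number of hops. Wilson, Amir, Saran, Kleinberg, Shrivastav and Weatherspoon
showed that a reconfigurable network can pay just one extra hop, provided that
its throughput or its latency is only required to be good with high
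probability. Their proof uses two finite-field constructions, a new tail bound
for bilinear forms under permutation, and linear programming duality.

We give a short, elementary proof of all four parts of their main theorem. One
connection schedule serves for all three upper bounds: a sequence of shifted
de Bruijn graphs, with a random permutation applied on the last hop. Bounding
the load on an edge then amounts to summing fixed weights over a uniformly
random set. The lower bound is a direct count. The proof also extends the upper
bounds to every sufficiently large network size, and lowers the logarithmic
overhead in the latency of $(g+1)$-hop routing to its $g$-th root.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a reconfigurable network, the links between nodes change from one timestep
to the next. The network is an \textbf{oblivious reconfigurable network (ORN)}
if both the sequence of links and the routing paths are chosen without knowing
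the traffic. It is \emph{semi-oblivious} (an SORN) if the paths, but not the
links, may depend on the traffic. In either case throughput competes with
latency. Paths with $g$ hops allow throughput at most $1/g$, and they need
about $gN^{1/g}$ timesteps to reach all $N$ nodes.

The classical route to obliviousness, due to Valiant and Brebner~\cite{VB81},
is to send each message through a random intermediate node. At latency about
$gN^{1/g}$ this takes $2g$ hops and gives throughput $1/(2g)$. Amir et
al.~\cite{AWS22} proved that the doubling is necessary if throughput must be
guaranteed. Wilson et al.~\cite{WAS24} then showed that $g+1$ hops suffice if
a negligible probability of failure is allowed.

This paper gives a simpler proof of that result. The hardest step
in~\cite{WAS24} arises because the nodes are relabeled by one random
permutation, which moves sources and destinations together. The load on an edge
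is then a quadratic function of the permutation matrix, and standard Chernoff
bounds do not apply to it. We observe that \emph{a reconfigurable network can
relabel its destinations alone, at no cost, by building the permutation into
the last hop}. The load becomes linear in the permutation matrix. If the
underlying graph is a de Bruijn graph, the path counts needed to bound this
linear function can be read off from base-$q$ notation.

\subsection{Summary of results and techniques}

Throughout, $r\in(0,\frac12]$ is a fixed throughput value with
$\frac1r\notin\Z$. Let $g=\lfloor\frac1r\rfloor-1$ and $\eps=g+2-\frac1r$, so
that $g\ge1$, $0<\eps<1$ and $\frac1{g+2}<r<\frac1{g+1}$. Put
\[
  L_{upp}=gN^{1/g},\qquad
  L_{low}=g\left((\eps N)^{1/g}+N^{1/(g+1)}\right),
\]
and
\[
  \lambda=\ln N\,\ln\ln N,\qquad
  L^*=4(g+1)(\lambda N)^{1/g}=\Ot(L_{upp}).
\]
We prove the following form of \cite[Theorem~1]{WAS24}. Its terms are defined
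in Section~\ref{sec:defs}; see in particular Remark~\ref{rmk:horizon} on
demands that vary with time.

\begin{theorem}\label{thm:main}
For all sufficiently large $N$:
\begin{enumerate}
\item some distribution over ORN designs of maximum latency at most $L^*$
  achieves throughput $r$ with high probability;
\item some fixed ORN design of maximum latency at most $L^*$ achieves
  throughput $r$ with high probability under uniformly random permutation
  demands;
\item some distribution over SORN designs guarantees throughput $r$ with
  probability $1$, and for each stationary demand has maximum latency at most
  $L^*$ with high probability and at most $L^*+o(1)$ in expectation;
\item every fixed ORN design that achieves throughput $r$ with high probability
  over stationary demands, even just under uniformly random permutation
  demands, has maximum latency $\Omega(L_{low})$.
\end{enumerate}
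\end{theorem}

The upper bounds are slightly stronger than the original ones, which take $N$
to be the $g$-th power of a prime and have latency of order $\lambda N^{1/g}$.

Here is the argument in outline. Take the digraph on $\Z_N$ with arcs
$x\to qx+s$ for $0\le s<q$, where $\mu=q^g/N$ is a little larger than $\log N$.
Walks of any given length in this digraph are spread over their endpoints as
evenly as possible. We split each demand equally among all walks of length
$g+1$ from its source to its destination. The first and last hops are then
balanced for every demand. An edge used on any other hop carries one share of
the traffic from a set $A$ of sources to a set $B$ of destinations, where
$|A||B|=q^g=\mu N$. The permutation on the last hop makes $B$ uniformly random
and leaves $A$ alone, so the traffic from $A$ to $B$ is very unlikely to be
much more than $\mu$. This proves parts~1 and~2. For part~3 we shift the
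digraph by one after each group of $g+1$ hops. Over a full period all pairs of
nodes are then linked equally often, and two-hop VLB is available as a
fallback. Figure~\ref{fig:compare} compares the two proofs.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|p{6.5cm}|p{5.2cm}|}
\hline
\textbf{Step} & \textbf{Wilson et al.~\cite{WAS24}} & \textbf{This paper}\\
\hline
Counting paths & Vandermonde constellations, pseudo-paths, norm estimates
  & base-$q$ notation (Lemma~\ref{lem:walks})\\
\hline
Concentration & Birkhoff decomposition, negative association, balanced
  3-colorings, random submatrices
  & Chernoff bound for one random subset (Lemma~\ref{lem:tail})\\
\hline
Fallback & a second schedule, built from diagonal matrices
  & the same schedule (Lemma~\ref{lem:vlb})\\
\hline
Lower bound & $N!$ linear programs and their duals
  & a direct count (Theorem~\ref{thm:lower})\\
\hline
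\end{tabular}
\caption{The ingredients of the two proofs.}
\label{fig:compare}
\end{figure}

\subsection{Related work}

\textbf{Latency and throughput in ORNs.}
The model is due to Amir et al.~\cite{AWS22}. The closest work is~\cite{WAS24},
which contains the only earlier proof of the theorem that we know of. We use
none of its lemmas, but we keep its overall plan: take one hop in each of $g+1$
time blocks, enlarge the blocks by a logarithmic factor, bound the two outer
hops deterministically, and fall back on two-hop VLB after an overload. The
idea of our lower bound is also theirs, since the edges we count are the ones
that their dual solution charges extra. Later, Baral et al.~\cite{BKM26}
constructed schedules that serve many hop counts at once. Their results concern
guaranteed throughput, so their paths retain the doubling of VLB.

\textbf{De Bruijn networks.}
The digraphs $x\to qx+s\pmod N$ were introduced by Imase and Itoh~\cite{II81}
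and by Reddy, Pradhan and Kuhl~\cite{RPK80}. Lemma~\ref{lem:walks} is the usual
calculation of their diameter. De Bruijn graphs have been used as ORN schedules
in the Mars design of Addanki, Avin and Schmid~\cite{AAS23}, whose aim is high
throughput with small buffers.

\textbf{Randomization.}
Scattering destinations at random is reminiscent of the hashing of memory
addresses in simulations of parallel machines~\cite{MV84}. The tail bound we
need goes back to Hoeffding~\cite{Hoe63}; we include a short proof.

\section{Definitions}\label{sec:defs}

We use the model of~\cite{AWS22,WAS24}, with node set $\Z_N$.

\begin{dfn}
A \emph{connection schedule} of period $T$ is a sequence $(\pi_t)_{t\in\Z}$ of
permutations of the nodes with $\pi_{t+T}=\pi_t$. In timestep $t$, a
\emph{path} located at node $x$ either waits or \emph{hops} along the
\emph{edge} $e=(x,t)$, from $\tl(e)=x$ to $\hd(e)=\pi_t(x)$. The \emph{latency}
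of a path is the number of timesteps it lasts. Our edges are the physical edges
of~\cite{WAS24}. Waiting never uses an edge, even when $\pi_t(x)=x$.
\end{dfn}

\begin{dfn}
A \emph{demand} $D$ assigns to each timestep $t$ a non-negative $N\times N$
matrix $D(t)$ that is \emph{doubly substochastic}, meaning that its row and
column sums are at most $1$. It is \emph{stationary} if $D(t)$ does not depend
on $t$. The \emph{permutation demand} $D_\sigma$ is the stationary demand with
ones in the entries $(a,\sigma(a))$.
\end{dfn}

\begin{dfn}
A \emph{routing scheme} specifies, for all $a,b,t$, a probability distribution
on paths from $a$ to $b$ that start at time $t$, and is $T$-periodic in $t$.
Its \emph{maximum latency} is the largest latency of a path with positive
probability. To route $rD$, the scheme spreads $rD(t)_{ab}$ units of flow
according to the distribution for $(a,b,t)$. The \emph{load} of an edge is the
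total flow through it. The edge is \emph{overloaded} if its load exceeds $1$,
and the routing is \emph{feasible} if no edge is overloaded.
\end{dfn}

\begin{dfn}
An \emph{ORN design} is a schedule together with one routing scheme. An
\emph{SORN design} is a schedule together with a routing scheme for each
stationary demand, and its maximum latency on a demand is that of the
corresponding scheme. A design \emph{guarantees throughput $r$} if it routes
$rD$ feasibly for every demand $D$ (every stationary demand, for an SORN).
\end{dfn}

\begin{dfn}
A probability is \emph{negligible} if, for every $d$, it is at most $C_d/N^d$
with $C_d$ depending only on $d$ and $r$. The complementary event then holds
\emph{with high probability}. A distribution over ORN designs of period $T$
\emph{achieves throughput $r$ with high probability} if, for each demand $D$
and each interval of $T$ timesteps, routing $rD$ overloads an edge in the
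interval with negligible probability. A fixed design does so \emph{under
uniformly random permutation demands} if it routes $rD_\sigma$ feasibly for all
but a negligible fraction of permutations $\sigma$.
\end{dfn}

\begin{rmk}\label{rmk:horizon}
For a stationary or $T$-periodic demand the loads are $T$-periodic, so
feasibility during one period is feasibility forever. For an arbitrary demand,
a union bound extends it to polynomially many periods. The definition
in~\cite{WAS24} mentions no time horizon, but the proof there is also a union
bound over the edges of one period. Appendix~\ref{app:horizon} shows that, for
arbitrary demands, a horizon is unavoidable when $g\ge2$. When $g=1$ our design
never overloads any edge.
\end{rmk}

\section{Upper Bound: Oblivious Design}\label{sec:orn}

This section proves parts~1 and~2 of Theorem~\ref{thm:main}. Choose an integer
$q$ coprime to $N$ with
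\[
  (\lambda N)^{1/g}\le q\le 2(\lambda N)^{1/g}.
\]
For odd $N$ a power of two will do. For any large $N$ the interval contains $g$
primes, by the prime number theorem, and one of them fails to divide $N$ because
their product exceeds $N$. Set
\[
  \mu=q^g/N\ge\lambda,\qquad F=(g+1)q,\qquad T=NF,
\]
and define $\delta$ by $r(g+1)(1+\delta)^2=1$ and $\delta>0$. Since
$\frac23<r(g+1)<1$, this is a constant in $(0,1)$. We take $N$ large enough
that $q^{g-1}\le N$, $F\le N^2$ and $\lfloor\mu\rfloor\ge1/\delta$.

\subsection{Connection Schedule}

We define a design $\mathcal{R}^\rho$ for each permutation $\rho$ of $\Z_N$.
Divide time into \emph{frames} of $g+1$ \emph{phases}, each consisting of $q$
\emph{slots}. Thus timestep $t=fF+jq+s$, with $0\le j\le g$ and $0\le s<q$, is
slot $s$ of phase $j$ of frame $f$. At this timestep let
\[
  \pi_t(x)=
  \begin{cases}
    qx+s+f & \text{if } j<g,\\
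    \rho(qx+s+f) & \text{if } j=g,
  \end{cases}
\]
with arithmetic modulo $N$. Each $\pi_t$ is a permutation because $q$ is
coprime to $N$, and the schedule has period $T$. The shift by $f$ will matter
only in Section~\ref{sec:sorn}.

A \emph{walk} through some consecutive phases of a frame is a path that lasts
for those phases and hops exactly once in each.

\begin{lemma}\label{lem:walks}
Fix $k\ge0$ consecutive phases of a frame. Exactly $q^k$ walks through these
phases start at each node, and exactly $q^k$ end at each node. The number from
any node $x$ to any node $y$ is $\lfloor q^k/N\rfloor$ or $\lceil q^k/N\rceil$.
\end{lemma}

\begin{proof}
Each choice of slots $s_1,\dots,s_k$ maps starting nodes bijectively to ending
nodes, which gives the first claim. In frame $f$, the walk from $x$ with these
slots ends at
\[
  q^kx+f\sum_{i=1}^kq^{k-i}+\sum_{i=1}^ks_iq^{k-i}\pmod N,
\]
or at the image of this node under $\rho$ if phase $g$ is included. The last
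sum is the integer with base-$q$ digits $s_1,\dots,s_k$, so it takes each value
in $\{0,\dots,q^k-1\}$ once. Each residue class modulo $N$ contains
$\lfloor q^k/N\rfloor$ or $\lceil q^k/N\rceil$ of these values.
\end{proof}

\subsection{Routing Scheme}\label{sec:routing}

Flow from $a$ to $b$ that originates during frame $f-1$ waits for frame $f$. It
is then split equally among all walks from $a$ to $b$ through the $g+1$ phases
of that frame. By Lemma~\ref{lem:walks} there are at least
$\lfloor q^{g+1}/N\rfloor=\lfloor q\mu\rfloor$ such walks. This scheme has
period $T$ and maximum latency at most $2F\le L^*$.

\subsection{Latency-Throughput Tradeoff}

It remains to bound the probability of an overload. Let
\[
  \eta=N^4\exp(-\delta^2\lambda/3)=N^{4-(\delta^2/3)\ln\ln N}.
\]
This is negligible, so the next theorem implies parts~1 and~2 of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:orn}
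Fix an interval of $T$ timesteps. Routing $rD$ in $\mathcal{R}^\rho$ overloads
an edge in the interval with probability at most $\eta$ in each of these cases:
\begin{enumerate}
\item $D$ is any fixed demand and $\rho$ is uniformly random;
\item $\rho$ is the identity and $D=D_\sigma$ for a uniformly random $\sigma$.
\end{enumerate}
\end{theorem}

We use the Chernoff bound for sampling without replacement, proved in
Section~\ref{sec:tail}.

\begin{lemma}\label{lem:tail}
Let $w_1,\dots,w_N\in[0,1]$, let $S$ be a uniformly random set of $k$ indices,
and suppose $\frac kN\sum_iw_i\le\mu$. Then for $0<\delta\le1$,
\[
  \Pr\Big[\sum_{i\in S}w_i\ge(1+\delta)\mu\Big]\le\exp(-\delta^2\mu/3).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:orn}]
Fix an edge $e=(x,t)$ in phase $j$ of frame $f$. Let $M$ be the average of the
$F$ demand matrices of frame $f-1$; it is doubly substochastic. In frame $f$,
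let $\alpha(a)$ count the walks from $a$ to $\tl(e)$ through the $j$ phases
before phase $j$, and let $\beta(b)$ count the walks from $\hd(e)$ to $b$
through the $g-j$ phases after it. This frame carries $rFM_{ab}$ units of flow
from $a$ to $b$, split equally among at least $\lfloor q\mu\rfloor$ walks, of
which $\alpha(a)\beta(b)$ use $e$. Hence
\[
  \mathrm{load}(e)\le\frac{rF}{\lfloor q\mu\rfloor}\,X,
  \qquad\text{where}\qquad
  X=\sum_{a,b}\alpha(a)M_{ab}\beta(b).
\]
Since $\lfloor q\mu\rfloor\ge1/\delta$, we have
$q\mu\le(1+\delta)\lfloor q\mu\rfloor$. So whenever
\begin{equation}\label{eq:goal}
  X\le(1+\delta)\mu,
\end{equation}
the load of $e$ is at most $r(g+1)(1+\delta)^2=1$.

\textbf{First and last phases.}
If $j=0$, then $\alpha$ is the indicator of the single node $\tl(e)$, and
$\beta\le\lceil\mu\rceil$ by Lemma~\ref{lem:walks}. Rows of $M$ sum to at most
$1$, so $X\le\lceil\mu\rceil\le(1+\delta)\mu$. If $j=g$, the same argument
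applies with $\alpha$ and $\beta$ exchanged and with columns in place of rows.
In these phases \eqref{eq:goal} always holds.

\textbf{Middle phases.}
If $0<j<g$, then $q^j$ and $q^{g-j}$ are at most $q^{g-1}\le N$. By
Lemma~\ref{lem:walks}, $\alpha$ and $\beta$ are indicators of sets of sizes
$q^j$ and $q^{g-j}$. Because $\rho$ acts only at the end of the hop in phase
$g$, these sets have the form $A$ and $\rho(B)$, where $A$ and $B$ do not
depend on $\rho$. Note that $|A||B|/N=\mu$.

In case~1, $\rho(B)$ is a uniformly random set of size $|B|$, and
\[
  X=\sum_{b\in\rho(B)}w_b,\qquad\text{where}\qquad w_b=\sum_{a\in A}M_{ab}.
\]
The column sums of $M$ give $w_b\le1$, and the row sums give
$\sum_bw_b\le|A|$. In case~2, $X=|\sigma(A)\cap B|$ is the sum of the indicator
of $B$ over the uniformly random set $\sigma(A)$. In both cases
Lemma~\ref{lem:tail} shows that \eqref{eq:goal} fails with probability at most
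$\exp(-\delta^2\mu/3)\le\exp(-\delta^2\lambda/3)$.

A union bound over the $NT\le N^4$ edges of the interval finishes the proof.
\end{proof}

\subsection{A Tail Bound for Random Subsets}\label{sec:tail}

Maclaurin's inequality \cite[Theorem~52]{HLP52} says that, for non-negative
numbers $y_1,\dots,y_N$, the average of $\prod_{i\in S}y_i$ over all
$k$-element sets $S$ is at most $(\frac1N\sum_iy_i)^k$.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $X=\sum_{i\in S}w_i$. By convexity, $(1+\delta)^w\le1+\delta w$ for
$w\in[0,1]$. With Maclaurin's inequality this gives
\[
  \E\,(1+\delta)^X\le\E\prod_{i\in S}(1+\delta w_i)
  \le\Big(1+\frac\delta N\sum_iw_i\Big)^k\le\exp(\delta\mu).
\]
Now apply Markov's inequality at $(1+\delta)^{(1+\delta)\mu}$, and use
$(1+\delta)\ln(1+\delta)-\delta\ge\frac{\delta^2}2-\frac{\delta^3}6
\ge\frac{\delta^2}3$.
\end{proof}

\section{Upper Bound: Semi-Oblivious Design}\label{sec:sorn}

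This section proves part~3 of Theorem~\ref{thm:main}. We keep the schedule of
$\mathcal{R}^\rho$ and show that it also supports two-hop VLB.

\begin{lemma}\label{lem:vlb}
For every $\rho$, the schedule of $\mathcal{R}^\rho$ has a routing scheme of
maximum latency at most $3T$ that routes $rD$ feasibly for every demand $D$.
\end{lemma}

\begin{proof}
Fix a node $x$, a phase and a slot $s$. As $f$ runs over the $N$ frames of a
period, $qx+s+f$ visits every node once, and so does its image under $\rho$.
Each period therefore contains exactly $F$ edges from $x$ to each node.

Route flow from $a$ to $b$ that originates in period $k$ as follows. In period
$k+1$, take a uniformly random one of the $T$ edges leaving $a$. This leads to
a uniformly random node $c$. In period $k+2$, take a uniformly random one of
the $F$ edges from $c$ to $b$. The second hop is thus uniform among the $NF=T$
edges entering $b$ in that period. Of the flow originating in one period, at
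most $rT$ units have a given source and at most $rT$ have a given destination.
So each edge carries at most $r$ units as a first hop and at most $r$ as a
second hop, and $2r\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Draw $\rho$ uniformly at random. For a stationary demand $D$, use the scheme of
Section~\ref{sec:routing} if it routes $rD$ feasibly, and the scheme of
Lemma~\ref{lem:vlb} otherwise. The result is always feasible. Loads under $D$
are $T$-periodic, so by Theorem~\ref{thm:orn} the second scheme is needed with
probability at most $\eta$. The maximum latency is therefore at most
$2F\le L^*$ with high probability. Its expectation is at most
$2F+3T\eta\le L^*+o(1)$, since $T\le N^3$.
\end{proof}

By case~2 of Theorem~\ref{thm:orn}, the same bounds hold when $\rho$ is the
identity and the demand is a uniformly random permutation.

\section{Lower Bound}\label{sec:lower}

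This section proves part~4 of Theorem~\ref{thm:main}. For large $N$, a design
as in part~4 routes $rD_\sigma$ feasibly for at least three quarters of all
$\sigma$, so the following statement suffices. It covers semi-oblivious designs
as well.

\begin{theorem}\label{thm:lower}
Fix any schedule on $N>12(g+3)^2\,2^{g+1}$ nodes and an integer $L$. Suppose
that, for at least three quarters of all permutations $\sigma$, some routing
scheme of maximum latency at most $L$ routes $rD_\sigma$ feasibly. Then
$L\ge L_{low}/1296$.
\end{theorem}

\begin{proof}
Let $T$ be the period, and fix $h\in\{g,g+1\}$. Call a path \emph{short} if it
has latency at most $L$ and at most $h+1$ hops. Call an edge \emph{useful} for
$\sigma$ if it lies on a short path from some $a$ to $\sigma(a)$. Let
$U(\sigma)$ be the number of useful edges in one period. We bound $\E\,U$ from
both sides, for uniformly random $\sigma$.

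\textbf{Few edges are useful.}
Because every $\pi_t$ is a bijection, the first and last nodes of a path
through a given edge are determined by the times of its other hops. A short
path has at most $h$ other hops, and there are at most $2L$ possible times for
them. So the short paths through the edge join at most
$K_h=\sum_{i=0}^h\binom{2L}{i}$ pairs $(a,b)$. Each pair has $\sigma(a)=b$ with
probability $1/N$, and a period has $NT$ edges. Hence $\E\,U\le TK_h$.

\textbf{Many edges must be useful.}
At least a third of all permutations have no fixed point. So with probability
at least $\frac13-\frac14=\frac1{12}$, the permutation $\sigma$ has no fixed
point and $rD_\sigma$ has a feasible routing of maximum latency at most $L$.
This routing is periodic, so we may count flow and capacity per period. There
are $rNT$ units of flow. Every short path carrying flow has at least one hop,
and that hop is on a useful edge, so at most $U(\sigma)$ units follow short
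paths. All other flow takes at least $h+2$ hops, so it amounts to at most
$NT/(h+2)$ units. Thus $U(\sigma)\ge(r-\frac1{h+2})NT$.

\textbf{Combining the bounds.}
Put $\eps_g=\eps$ and $\eps_{g+1}=1$. From $r>\frac1{g+2}$ we get
$r-\frac1{g+2}=\frac{r\eps}{g+2}\ge\frac{\eps}{(g+2)^2}$ and
$r-\frac1{g+3}\ge\frac1{(g+3)^2}$. Therefore
\[
  K_h\ \ge\ \frac N{12}\Big(r-\frac1{h+2}\Big)
     \ \ge\ \frac{\eps_hN}{12(h+2)^2}\ \ge\ \frac{\eps_hN}{108^h}.
\]
By our assumption on $N$, the case $h=g+1$ gives $2^{2L}\ge K_{g+1}>2^{g+1}$,
so $2L>g+1$. For both values of $h$ we may then use the standard estimate
$\sum_{i=0}^h\binom ni\le(3n/h)^h$, valid for $n\ge h$. It gives
$K_h\le(6L/h)^h$, and hence $L\ge g(\eps_hN)^{1/h}/648$. Averaging over the two
values of $h$ proves the theorem.
\end{proof}

\section{Conclusion and Open Questions}

The theorem of Wilson et al.\ follows from base-$q$ notation, one Chernoff
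bound and a count of short paths. The step that removes most of the work is to
randomize the destinations without moving the sources.

\textbf{The remaining logarithmic gap.}
For fixed $r$, the upper and lower bounds above differ by a factor of order
$(\log N\log\log N)^{1/g}$. The factor $\ln\ln N$ in $\lambda$ can be replaced
by any more slowly growing function that tends to infinity. The factor $\ln N$
pays for the union bound over edges. Can a semi-oblivious design avoid it by
rerouting only the flow on overloaded edges?

\textbf{Integer values of $1/r$.}
Like the original proof, ours needs slack between $r$ and $1/(g+1)$. It does
not decide whether throughput exactly $1/(g+1)$ is attainable with latency
$\Ot(N^{1/g})$ when $g\ge2$.

\appendix
\section{Time-Varying Demands Need a Horizon}\label{app:horizon}

This appendix justifies Remark~\ref{rmk:horizon} and is not used in the proof
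of Theorem~\ref{thm:main}. For $g\ge2$ and large $N$, we exhibit one demand $D$
such that every ORN design of maximum latency $\Ot(N^{1/g})$ eventually
overloads an edge when routing $rD$.

Choose $D$ so that every finite sequence of permutation matrices occurs in it,
at consecutive timesteps, with a starting time in every residue class of every
modulus. These are countably many requirements, so they can be met on disjoint
intervals.

Suppose an ORN design of finite maximum latency routes $rD$ feasibly for all
time. The load of an edge is a linear function, with non-negative coefficients,
of finitely many consecutive demand matrices. By the Birkhoff--von Neumann
theorem, its maximum over all demands is attained at a sequence of permutation
matrices. By periodicity, $D$ attains this maximum on some translate of the
edge. Hence the design guarantees throughput $r$.

By \cite[Theorem~1]{AWS22}, an ORN design that guarantees throughput $r$ has
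maximum latency $\Omega((\eps'N)^{1/m})$, where $m=\lfloor\frac1{2r}\rfloor$
and $\eps'=m+1-\frac1{2r}>0$. For $g\ge2$ we have $m<\frac{g+2}2\le g$, so this
exceeds $\Ot(N^{1/g})$.

\end{document}
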